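\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\bT}{\mathbf T}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\PT}{P_{\bT}}
\newcommand{\ET}{E_{\bT}}
\newcommand{\cR}{\mathcal R}
\newcommand{\bcR}{\boldsymbol{\mathcal R}}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\GHP}{\boldsymbol\delta_{\mathtt{GHP}}}
\newcommand{\lgeo}{[\![}
\newcommand{\rgeo}{]\!]}
\newcommand{\eps}{\varepsilon}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\hfill$\blacksquare$\medskip}

\title{\textbf{A short proof of the quenched scaling limit of the range of
branching random walks on Galton--Watson trees}}
\author{Claude}
\date{Autonomous unpublished manuscript}

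\begin{document}
\maketitle

\begin{abstract}
Consider a critically biased branching random walk on a supercritical
Galton--Watson tree with an infinite line of ancestors. Its genealogy is a
critical Galton--Watson tree conditioned to have $n$ vertices, with offspring
law attracted to a stable law of index $\alpha\in(1,2]$. Duquesne \& Khanfir
\cite{DK} proved that, for almost every environment, the rescaled range
converges in the Gromov--Hausdorff--Prokhorov sense to the Brownian cactus with
$\alpha$-stable branching mechanism. We give a short proof of their theorem.
Harmonic coordinates are compared with graph distances along a single ancestral
line, and Stein's maximal inequality carries the comparison to the position of
the walker at any time. The proof needs a moment of order greater than
$\frac{2\alpha}{\alpha-1}$ for the environment, instead of
$1+\frac{4\alpha}{\alpha-1}$.

\medskip
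\noindent\textbf{Keywords}\; Branching random walk $\cdot$ Galton--Watson tree
$\cdot$ Random environment $\cdot$ Brownian cactus $\cdot$ Harmonic coordinates
$\cdot$ Maximal inequality

\medskip
\noindent\textbf{Mathematics Subject Classification}\; 60J80 $\cdot$ 60K37
$\cdot$ 60F17
\end{abstract}

\section{Introduction}

A branching random walk (BRW) is a Markov chain indexed by a family tree; see
Shi \cite{Shi} for a general account. When its state space is also a tree, the
set of visited sites is a random subtree, and one may ask for its shape at large
scales. For a large critical genealogy and a regular state space, Duquesne,
Khanfir, Lin \& Torri \cite{DKLT} found that this shape is a variant of the
Brownian cactus of Curien, Le Gall \& Miermont \cite{CLM}. Duquesne \& Rebei
\cite{DR} have since treated more general genealogies. Duquesne \& Khanfir
\cite{DK} obtained a quenched limit when the state space is a random
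Galton--Watson (GW) tree. The purpose of this paper is to simplify the proof of
this last result.

We begin with the environment. Let $\nu$ be a probability measure on
$\mathbb N=\{0,1,\dots\}$, where $\nu(0)>0$ is allowed, such that
\begin{equation}\label{nu}
m:=\sum_k k\nu(k)\in(1,\infty),\qquad
\sigma^2:=\frac1{m(m-1)}\sum_k k(k-1)\nu(k)<\infty .
\end{equation}
The \emph{infinite GW($\nu$)-tree} $(\bT,o)$ is an ordered tree in which every
vertex $x$ has a parent. We write $x(r)$ for the $r$-th ancestor of $x$, with
$x(0)=x$, and $k_x$ for its number of children. Independently for each $i\ge1$,
the vertex $o(i)$ has $k$ children, of which $o(i-1)$ is the $j$-th, with
probability $\nu(k)/m$, for $1\le j\le k$. The vertex $o$ and all the other
children of the $o(i)$ start independent GW($\nu$)-trees. The \emph{critical
biased random walk} on $\bT$ has transition probabilities
\begin{equation}\label{Pi}
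\Pi(x,x(1))=\frac m{m+k_x},\qquad
\Pi(x,y)=\frac1{m+k_x}\quad\text{if }y(1)=x .
\end{equation}

Biased walks on trees go back to Lyons \cite{Lyons}. At the critical bias, Peres
\& Zeitouni \cite{PZ} proved a quenched invariance principle for the generation
of the walker, by means of a reversible law for the environment and of harmonic
coordinates. Dembo \& Sun \cite{DS} extended it to multi-type trees with leaves,
and A\"id\'ekon \& de Raph\'elis \cite{AR} found the scaling limit of the range
of a single walk.

We turn to the genealogy. Let $\alpha\in(1,2]$ and let $\mu$ be a probability
measure on $\mathbb N$ such that
\begin{equation}\label{mu}
\begin{gathered}
\mu(0)+\mu(1)<1,\qquad \textstyle\sum_k k\mu(k)=1,\qquad
\mu\text{ is aperiodic},\\
\mu\text{ is in the domain of attraction of an $\alpha$-stable law.}
\end{gathered}
\end{equation}
Choose $a_n\to\infty$ so that, for a sum $V_n$ of $n$ independent variables with
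law $\mu$, the limit in law of $\frac{a_n}n(V_n-n)$ has Laplace transform
$\lambda\mapsto\exp(\lambda^\alpha)$. For large $n$, let $\tau_n$ be a
GW($\mu$)-tree with root $\varnothing$, conditioned to have $n$ vertices and
independent of $(\bT,o)$. Given both trees, the BRW $(Y_u)_{u\in\tau_n}$ starts
at $Y_\varnothing=o$, and each individual independently makes one step of
\eqref{Pi} from the position of its parent. Its range is
$\cR_n=\{Y_u:u\in\tau_n\}$. With $d$ denoting graph distances, we consider the
pointed measured metric spaces
\begin{equation}\label{spaces}
\btau_n=\Big(\tau_n,\ \frac d{a_n},\ \varnothing,\
\frac1n\sum_{u\in\tau_n}\delta_u\Big),\qquad
\bcR_n=\Big(\cR_n,\ \frac{\sigma d}{\sqrt{a_n}},\ o,\
\frac1n\sum_{u\in\tau_n}\delta_{Y_u}\Big).
\end{equation}
They belong to the space $\mathbb M$ of isometry classes of pointed measured
compact metric spaces, which is Polish for the Gromov--Hausdorff--Prokhorov
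distance $\GHP$ \cite{ADH}.

The limits are built as follows. A continuous function $H:[0,1]\to\mathbb R_+$
with $H_0=0$ defines the pseudometric
$d_H(s,s')=H_s+H_{s'}-2\min_{[s,s']}H$, for $s\le s'$. The quotient is a real
tree $T_H$, with projection $p_H:[0,1]\to T_H$. If $H$ is H\"older continuous,
Kolmogorov's criterion provides a continuous centered Gaussian process $W$ on
$T_H$ that vanishes at $p_H(0)$ and whose increments have variance $d_H$. This
is Brownian motion indexed by $T_H$; see \cite[Section 6]{DL}. Writing
$\lgeo\cdot,\cdot\rgeo$ for geodesics, set
\begin{equation}\label{cactus}
D(s,s')=W_{p_H(s)}+W_{p_H(s')}-2\min_{\lgeo p_H(s),\,p_H(s')\rgeo}W .
\end{equation}
This is a continuous pseudometric on $[0,1]$ \cite{CLM,DKLT}, and we call its
quotient $T_{H,W}$. Both $T_H$ and $T_{H,W}$ are pointed at the class of $0$ and
carry the image of Lebesgue measure. When $H$ is the normalized excursion of the
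$\alpha$-stable height process, $T_H$ is the \emph{normalized $\alpha$-stable
L\'evy tree}. With $W$ sampled conditionally on $H$, the space $T_{H,W}$ is then
the \emph{normalized Brownian cactus with $\alpha$-stable branching mechanism}.

\begin{theorem}\label{main}
Assume \eqref{nu}, \eqref{mu}, and that $\sum_k k^b\nu(k)<\infty$ for some
$b>\frac{2\alpha}{\alpha-1}$. Let $H$ be the normalized excursion of the
$\alpha$-stable height process. Then, for almost every $(\bT,o)$, conditionally
on $(\bT,o)$,
\[
(\btau_n,\bcR_n)\xrightarrow[n\to\infty]{}(T_H,T_{H,W})
\qquad\text{in law on }\mathbb M^2 .
\]
\end{theorem}

This contains \cite[Theorem 1.1]{DK}, which has the same conclusion under the
stronger assumption $\sum_k k^{1+2b}\nu(k)<\infty$. Being an almost sure
statement, it also holds for any law of the environment that is absolutely
continuous with respect to ours, for instance if $k_o$ is size-biased too.

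Like \cite{DK}, we use the harmonic coordinates of \cite{PZ} and the scheme of
Janson \& Marckert \cite{JM} and Marzouk \cite{Mar}, in which tightness comes
from moment bounds and from the H\"older regularity of the genealogy. The proof
is shorter for three reasons.

First, we compare harmonic coordinates with distances only along the ancestral
line of $o$, where the comparison is the law of large numbers. The geodesic
between two particles lies on their two ancestral lines, and Stein's maximal
inequality \cite{Stein} transfers the comparison from $o$ to a particle,
uniformly in time. This replaces the Green function and Carne--Varopoulos
estimates by which \cite{DK} control all visited sites at once.

Second, we prove tightness for the graph metric of the range itself. After that,
only finitely many particles have to be studied. Their spanned subtree, read in
depth-first order, carries a single martingale, so the ordinary martingale
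invariance principle suffices. No conditional central limit theorem and no
convergence of snakes is needed.

Third, our estimates hold for deterministic genealogies. We can therefore apply
the published H\"older bound of \cite{Mar} directly to $\tau_n$, whereas
\cite{DK} prove such a bound for forests and then pass to conditioned trees.

No result of \cite{DK} is used. Apart from classical facts on martingales and GW
processes, the proof relies on two results about $\tau_n$ alone, which are
stated in Theorem \ref{genealogy}.

\subsection*{Organization of the paper}
Section \ref{prelim} fixes notation and collects known results. In Section
\ref{determ} we prove the limit theorem for deterministic genealogies, and in
Section \ref{final} we deduce Theorem \ref{main}. For completeness, the appendix
proves that the environment seen from the walker is reversible and ergodic.

\section{Trees, walks and metric spaces: definitions, previous results}
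\label{prelim}

\subsection{Genealogical trees and height functions}

In any tree, $u\wedge v$ denotes the most recent common ancestor of $u$ and $v$,
and $\,\rgeo u,v\rgeo=\lgeo u,v\rgeo\setminus\{u\}$. Every vertex counts as one
of its own ancestors. Let $t$ be a rooted ordered tree with $n\ge2$ vertices,
listed in depth-first order as $u_0=\varnothing,u_1,\dots,u_{n-1}$, and put
$u_n=u_{n-1}$. We write $|u|$ for the height of $u$ and set
$u(s)=u_{\lfloor ns\rfloor}$ for $s\in[0,1]$. Let $H^n:[0,1]\to\mathbb R_+$ be
the linear interpolation of $j/n\mapsto|u_j|/a_n$. For a given
$\gamma\in(0,1)$, let
\[
\Lambda_n=\sup_{s\ne s'}|H^n_s-H^n_{s'}|\,/\,|s-s'|^\gamma .
\]
The depth-first order has the property that
\begin{equation}\label{mrca}
0\le\min_{i\le l\le j}|u_l|-|u_i\wedge u_j|\le1\qquad(i\le j).
\end{equation}
Since $1=|u_1|-|u_0|\le\Lambda_na_nn^{-\gamma}$, it follows that for $i<j$,
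\begin{equation}\label{holder}
d(u_i,u_j)\le2\Lambda_na_n\big(\tfrac{j-i}n\big)^\gamma+2
\le4\Lambda_na_n\big(\tfrac{j-i}n\big)^\gamma .
\end{equation}

\begin{theorem}\label{genealogy}
Assume \eqref{mu} and take $t=\tau_n$.

\noindent$(i)$ \textup{(Duquesne \cite[Theorem 3.1]{Du})} The functions $H^n$
converge in law, for the uniform topology, to the normalized excursion of the
$\alpha$-stable height process.

\noindent$(ii)$ \textup{(Marzouk \cite[Lemma 1]{Mar})} For every
$\gamma\in(0,1-\frac1\alpha)$, the sequence $(\Lambda_n)$ is tight.
\end{theorem}

\subsection{The environment seen from the walker}

Pointed trees $(\bT,x)$ are considered up to isomorphism. Let $\bP$ be the law
of $(\bT,o)$. We cut the tree into blocks: $\zeta_0$ is the tree of descendants
of $o$, and for $i\ge1$, $\zeta_i$ records $k_{o(i)}$, the birth rank of
$o(i-1)$, and the trees of descendants of the other children of $o(i)$. The
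blocks are independent, and $\zeta_1,\zeta_2,\dots$ have the same law. The
probability measure
\[
\bP^*=\frac{m+k_o}{2m}\,\bP
\]
is equivalent to $\bP$ and changes only the law of $\zeta_0$. We write $\PT$ and
$\ET$ for probability and expectation in the fixed environment $(\bT,o)$, and
$(X_j)_{j\ge0}$ for the walk \eqref{Pi} started at $o$.

\begin{lemma}[{\cite[Lemma 2]{PZ}, \cite[Theorem 1.4]{DS}}]\label{reversible}
When $(\bT,o)$ has law $\bP^*$, the Markov chain $\omega_j=(\bT,X_j)$ is
stationary, reversible and ergodic.
\end{lemma}
\pf See Appendix \ref{app}.\epf

The next lemma is Stein's maximal inequality \cite{Stein}. We include Rota's
proof \cite{Rota}.

\begin{lemma}\label{stein}
Let $q\in(1,\infty)$ and let $f\ge0$ belong to $L^q(\bP^*)$. Then
$f^\sharp(\bT,o):=\sup_{j\ge0}\ET[f(\bT,X_j)]$ has norm at most
$\frac{2q}{q-1}\|f\|_{L^q(\bP^*)}$ in $L^q(\bP^*)$.
\end{lemma}
\pf Regard $\Pi$ as the transition operator of $(\omega_j)$, so that
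$f^\sharp=\sup_j\Pi^jf$. By reversibility and the Markov property,
$N_j:=\bE^*[f(\omega_0)\mid\omega_j,\omega_{j+1},\dots]=\Pi^jf(\omega_j)$. Hence
\[
\Pi^{2j}f(\omega_0)=\bE^*[N_j\mid\omega_0]
\le\bE^*\big[\sup\nolimits_iN_i\,\big|\,\omega_0\big].
\]
Doob's inequality for the backward martingale $(N_j)$ bounds the norm of
$\sup_j\Pi^{2j}f$ by $\frac q{q-1}$ times that of $f$. For odd powers, replace
$f$ by $\Pi f$, whose norm is no larger.\epf

\subsection{Martingales}

We use two standard results, with $p>2$. The first follows from the inequalities
of Burkholder \cite{Bu} and Minkowski: martingale differences $\xi_l$ satisfy
\begin{equation}\label{burk}
\Big\|\max_{i\le k}|\xi_1+\dots+\xi_i|\Big\|_p
\le C_p\sqrt k\,\max_{l\le k}\|\xi_l\|_p .
\end{equation}
The second is the invariance principle \cite[Theorem 18.2]{Bil}, under
Lyapunov's condition. For each $n$, let $(\xi_{n,l})_{l\ge1}$ be martingale
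differences for a filtration $(\mathcal F_{n,l})_{l\ge0}$. Suppose that for
every $\theta>0$,
\begin{equation}\label{fclt}
\frac1{a_n}\sum_{l\le a_n\theta}E[\xi_{n,l}^2\mid\mathcal F_{n,l-1}]
\to\sigma^2\theta\ \text{ in probability},\qquad
a_n^{-p/2}\sum_{l\le a_n\theta}E|\xi_{n,l}|^p\to0 .
\end{equation}
Then the linear interpolation of
$l/a_n\mapsto(\xi_{n,1}+\dots+\xi_{n,l})/(\sigma\sqrt{a_n})$ converges in law to
a standard Brownian motion, for the topology of uniform convergence on compact
sets.

\subsection{Pseudometrics and convergence of metric spaces}

Let $\delta$ be a pseudometric on $[0,1]$ that is either continuous, or constant
on the products of intervals from some finite partition. We write
$\langle\delta\rangle\in\mathbb M$ for its quotient, pointed at the class of $0$
and equipped with the image of Lebesgue measure. Any two such pseudometrics
satisfy
\begin{equation}\label{ghp}
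\GHP(\langle\delta\rangle,\langle\delta'\rangle)
\le\tfrac32\|\delta-\delta'\|_\infty .
\end{equation}
This is \cite[Proposition 4.14]{DKLT} in the continuous case, and the usual
gluing argument covers both cases. For $\eta>\frac12\|\delta-\delta'\|_\infty$,
put the class of $s$ in $\langle\delta\rangle$ at distance
$\eta+\inf_r\{\delta(s,r)+\delta'(r,s')\}$ from the class of $s'$ in
$\langle\delta'\rangle$. This defines a metric on the disjoint union, in which
the two classes of each $s$ are at distance $\eta$. So the Hausdorff distance,
the distance between the roots and the Prokhorov distance, whose sum bounds
$\GHP$, are each at most $\eta$.

\section{Limit of the BRW indexed by deterministic trees}\label{determ}

From now on we assume the hypotheses of Theorem \ref{main}, and we fix $p$ and
$\gamma$ such that
\begin{equation}\label{exponents}
\frac{2\alpha}{\alpha-1}<p<b,\qquad \frac2p<\gamma<1-\frac1\alpha .
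\end{equation}

\subsection{Harmonic coordinates and quenched estimates}

Let $Z_r(x)$ be the number of $y\in\bT$ with $y(r)=x$. Almost surely, the limit
$U_x=\lim_rm^{-r}Z_r(x)\in[0,\infty)$ exists for every $x$, and
\begin{equation}\label{flow}
mU_x=\sum_{y:\,y(1)=x}U_y .
\end{equation}
Indeed, this is martingale convergence unless $x$ is one of
$o(1),o(2),\dots$, and these vertices follow by induction. Classically,
$\bE[U_o]=1$ and $\bE[U_o^2]=\sigma^2$ \cite[Chapter I]{AN}, and the moment of
order $b$ of $\nu$ gives $\bE[U_o^b]<\infty$ \cite{BD}.

The \emph{harmonic coordinates} of \cite{PZ} are defined by $S_o=0$ and
$S_x-S_{x(1)}=U_x$. They are nondecreasing along lines of descent. By \eqref{Pi}
and \eqref{flow}, $\sum_y\Pi(x,y)(S_y-S_x)=0$, so $(S_{X_j})$ is a martingale
under $\PT$. Setting $\Phi_q(x)=\sum_y\Pi(x,y)|S_y-S_x|^q$, we have
\begin{equation}\label{Phi}
\bE^*[\Phi_q(o)]=\frac1{2m}\,\bE\Big[mU_o^q+\sum_{y:\,y(1)=o}U_y^q\Big]
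=\bE[U_o^q].
\end{equation}
For $c,\eps>0$, the following nonnegative quantities compare $S$ with the graph
distance along the ancestral line of $x$:
\[
L(x)=\sup_{r\ge0}\big\{cr-(S_x-S_{x(r)})\big\},\qquad
G_\eps(x)=\sup_{r\ge0}\big\{|S_x-S_{x(r)}-\sigma^2r|-\eps r\big\}.
\]
Note that $\Phi_q(x)$, $L(x)$ and $G_\eps(x)$ are functions of the pointed tree
$(\bT,x)$.

\begin{lemma}\label{line}
For every $\eps>0$, $G_\eps(o)$ is almost surely finite. If $c$ is small enough,
then $\bE^*[e^{L(o)}]<\infty$.
\end{lemma}
\pf As in \cite{PZ}, set $\beta_i=U_{o(i)}-U_{o(i-1)}/m$ for $i\ge1$. By
\eqref{flow}, $m\beta_i$ is the sum of the $U_y$ over the children
$y\ne o(i-1)$ of $o(i)$, so it is a function of $\zeta_i$. Under both $\bP$ and
$\bP^*$, the $\beta_i$ are therefore nonnegative and i.i.d., with mean
$m^{-2}\sum_kk(k-1)\nu(k)=\sigma^2(1-\frac1m)>0$. Let
\[
A_r=S_o-S_{o(r)}=\sum_{0\le i<r}U_{o(i)},\qquad
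\Gamma_r=U_o+\beta_1+\dots+\beta_r .
\]
Then $A_{r+1}=\Gamma_r+A_r/m$, that is,
$A_{r+1}=\sum_{j=0}^rm^{-j}\Gamma_{r-j}$. Since $\Gamma$ is nondecreasing, the
law of large numbers and dominated convergence give $A_r/r\to\sigma^2$ almost
surely. This proves the first claim. Moreover
$A_{r+1}\ge\beta_1+\dots+\beta_r$, whence
\[
\bE^*[e^{L(o)}]\le1+\sum_{r\ge0}e^{c(r+1)}\,\bE[e^{-\beta_1}]^r .
\]
The series converges for small $c$, because $\bE[e^{-\beta_1}]<1$.\epf

We fix such a $c$. The next proposition contains all that we need to know about
the environment.

\begin{proposition}\label{good}
Almost every $(\bT,o)$ has the following properties.

\smallskip\noindent$(a)$
$\sup_j\ET\big[|S_{X_{j+1}}-S_{X_j}|^p+L(X_j)^p\big]<\infty$.

\smallskip\noindent$(b)$ For every $\eps>0$,
$\lim_{\lambda\to\infty}\sup_j\PT(G_\eps(X_j)>\lambda)=0$.

\smallskip\noindent$(c)$ $\PT$-almost surely,
$\frac1k\sum_{j<k}\Phi_2(X_j)\to\sigma^2$ as $k\to\infty$.
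\end{proposition}
\pf For $(a)$, apply Lemma \ref{stein} with $f=\Phi_p+L^p$ and $q=b/p$. This
function is in $L^q(\bP^*)$ by Jensen's inequality $\Phi_p^{b/p}\le\Phi_b$,
\eqref{Phi} and Lemma \ref{line}. For $(b)$, apply Lemma \ref{stein} to
$f_\lambda=\mathbf 1_{\{G_\eps>\lambda\}}$. As $\lambda\to\infty$, the functions
$f_\lambda^\sharp$ decrease and tend to $0$ in $L^2(\bP^*)$, hence almost
surely. Since $G_\eps$ is monotone in $\eps$, countably many values of $\eps$
suffice. Finally, $(c)$ is Birkhoff's theorem, by Lemma \ref{reversible} and
\eqref{Phi}.\epf

\subsection{Statement of the result, overview of its proof}

In the rest of Section \ref{determ}, we fix an environment $(\bT,o)$ that
satisfies \eqref{flow} and $(a)$--$(c)$. Probabilities and norms $\|\cdot\|_p$
refer to $\PT$. We also fix deterministic rooted ordered trees $t_n$ with $n$
vertices, where $n$ runs through an infinite set of integers, such that
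\begin{equation}\label{hyp}
H^n\to H\ \text{ uniformly}\qquad\text{and}\qquad\sup_n\Lambda_n<\infty .
\end{equation}
In particular, $H$ is a deterministic H\"older function and the height of $t_n$
is $O(a_n)$. We define $Y$, $\btau_n$ and $\bcR_n$ with $t_n$ in place of
$\tau_n$. Constants $C$ may depend on the environment and on the sequence
$(t_n)$, but not on $n$. We shall often use the fact that, along each line of
descent starting from $\varnothing$, $Y$ has the law of the walk $X$.

\begin{theorem}\label{fixed}
Under these assumptions, $(\btau_n,\bcR_n)\to(T_H,T_{H,W})$ in law on
$\mathbb M^2$.
\end{theorem}

For $s,s'\in[0,1]$, with $u=u(s)$ and $v=u(s')$, we set
\[
D_n(s,s')=\frac\sigma{\sqrt{a_n}}\,d(Y_u,Y_v),\qquad
\widehat D_n(s,s')=\frac1{\sigma\sqrt{a_n}}
\Big(S_{Y_u}+S_{Y_v}-2\min_{w\in\lgeo u,v\rgeo}S_{Y_w}\Big).
\]
Thus $\bcR_n=\langle D_n\rangle$, while $T_{H,W}=\langle D\rangle$ with $D$ as
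in \eqref{cactus}. We write $[s]_K=2^{-K}\lfloor2^Ks\rfloor$. The theorem
follows from three propositions, which are proved in Sections \ref{sectight},
\ref{secharm} and \ref{seccomp} respectively.

\begin{proposition}\label{tight}
$\lim_{K\to\infty}\limsup_{n\to\infty}
\big\|\sup_sD_n(s,[s]_K)\big\|_p=0$.
\end{proposition}

\begin{proposition}\label{harm}
For all $0=s_0<\dots<s_k\le1$, the matrix $(\widehat D_n(s_i,s_j))_{i,j}$
converges in law to $(D(s_i,s_j))_{i,j}$.
\end{proposition}

\begin{proposition}\label{comp}
For all $s,s'\in[0,1]$, $D_n(s,s')-\widehat D_n(s,s')\to0$ in probability.
\end{proposition}

\noindent\textbf{Proof of Theorem \ref{fixed}.}
By \eqref{mrca} and \eqref{hyp}, $d(u(s),u(s'))/a_n\to d_H(s,s')$ uniformly, so
$\btau_n\to T_H$ by \eqref{ghp}. This coordinate is deterministic, and it
remains to treat $\bcR_n$. Let $D_n^K(s,s')=D_n([s]_K,[s']_K)$, and define $D^K$
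from $D$ in the same way. By Propositions \ref{harm} and \ref{comp} and by
\eqref{ghp}, $\langle D_n^K\rangle\to\langle D^K\rangle$ in law for each $K$.
Again by \eqref{ghp},
\[
\GHP(\langle D_n\rangle,\langle D_n^K\rangle)\le3\sup_sD_n(s,[s]_K),
\]
and $\langle D^K\rangle\to\langle D\rangle$ almost surely as $K\to\infty$,
because $D$ is continuous. Proposition \ref{tight} allows us to exchange the two
limits \cite[Theorem 3.2]{Bil}, and we get
$\langle D_n\rangle\to\langle D\rangle$ in law.\epf

\subsection{Quenched tightness: proof of Proposition \ref{tight}}
\label{sectight}

Let $j\ge0$ and $k\ge1$. Set $x=X_j$, $y=X_{j+k}$ and
$M=\max_{0\le i\le k}|S_{X_{j+i}}-S_{X_j}|$. The walk visits $x\wedge y$ between
times $j$ and $j+k$. By the definition of $L$, applied at $x$ and at $y$,
\[
c\,d(x,y)\le(S_x-S_{x\wedge y})+(S_y-S_{x\wedge y})+L(x)+L(y)
\le3M+L(x)+L(y).
\]
Hence \eqref{burk} and $(a)$ give $\|d(X_j,X_{j+k})\|_p\le C\sqrt k$, uniformly
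in $j$. Applying this along the lines of descent from $u\wedge v$ to $u$ and to
$v$, we obtain
\begin{equation}\label{moment}
\|d(Y_u,Y_v)\|_p\le C\sqrt{d(u,v)}\qquad(u,v\in t_n).
\end{equation}

The rest is Kolmogorov's chaining argument. Let $N$ satisfy $2^{N-1}<n\le2^N$.
For $l\le N$, set
\[
M_l=\max_{1\le i\le2^l}D_n\big((i-1)2^{-l},\,i2^{-l}\big).
\]
The depth-first indices of $u((i-1)2^{-l})$ and $u(i2^{-l})$ differ by at most
$n2^{-l}+1\le3n2^{-l}$. By \eqref{holder} and \eqref{moment}, each of the $2^l$
terms in $M_l$ has norm at most $C2^{-l\gamma/2}$, so that
$\|M_l\|_p\le C2^{-l(\gamma/2-1/p)}$. For every $s$ we have
$D_n([s]_{l-1},[s]_l)\le M_l$. We also have $D_n([s]_N,s)\le M_N$, because
$n2^{-N}\le1$ forces $u(s)$ to be $u([s]_N)$ or $u([s]_N+2^{-N})$. Thus, as soon
as $N>K$,
\[
\Big\|\sup_sD_n(s,[s]_K)\Big\|_p\le2\sum_{K<l\le N}\|M_l\|_p
\le C\sum_{l>K}2^{-l(\gamma/2-1/p)} .
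\]
The last sum tends to $0$ as $K\to\infty$, by \eqref{exponents}.\epf

\subsection{Proof of Proposition \ref{harm}}\label{secharm}

\noindent\textbf{A single martingale.}
Let $v_i=u(s_i)$. These vertices are in depth-first order, so the segment
$\,\rgeo v_{i-1}\wedge v_i,v_i\rgeo$ consists of the ancestors of $v_i$ that are
not ancestors of any of $v_0,\dots,v_{i-1}$. List the vertices of these $k$
segments, one segment after the other, each by increasing height. To make the
list infinite, append an infinite line of new descendants of $v_k$, along which
the BRW continues. Call the list $w_1,w_2,\dots$ It has no repetition, and the
parent $w_l'$ of $w_l$ is either $\varnothing$ or an earlier term. Given
$Y_{w_1},\dots,Y_{w_{l-1}}$, the law of $Y_{w_l}$ is therefore
$\Pi(Y_{w_l'},\cdot)$, and the variables
\[
\xi_{n,l}=S_{Y_{w_l}}-S_{Y_{w_l'}}
\]
are martingale differences with conditional variances $\Phi_2(Y_{w_l'})$.

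We check \eqref{fclt}. The second condition holds because the $\|\xi_{n,l}\|_p$
are bounded, by $(a)$. For the first one, split the indices $l\le a_n\theta$
into at most $k+1$ runs, each of which follows one line of descent. Over a run,
the sum of the conditional variances has the law of
$\sum_{j_1\le j<j_2}\Phi_2(X_j)$, where $j_2-j_1$ is the length of the run and
$j_1\le j_2=O(a_n)$ are deterministic. By $(c)$, this sum is
$\sigma^2(j_2-j_1)+o(a_n)$ in probability. Adding up the runs proves
\eqref{fclt}. Hence the linear interpolation $B^n$ of
$l/a_n\mapsto(\xi_{n,1}+\dots+\xi_{n,l})/(\sigma\sqrt{a_n})$ converges in law to
a standard Brownian motion.

\medskip\noindent\textbf{Cutting and pasting.}
Take a continuous function $B:\mathbb R_+\to\mathbb R$ and numbers $e_0=0$ and
$0\le g_i\le\min(e_{i-1},e_i)$, for $1\le i\le k$. Starting from $\ell_0=0$ and
$f_0=0$, define $\ell_i=\ell_{i-1}+e_i-g_i$ and, for $r\ge0$,
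\[
f_i(r)=f_{i-1}(\min(r,g_i))
+B\big(\ell_{i-1}+(\min(r,e_i)-g_i)_+\big)-B(\ell_{i-1}).
\]
So $f_i$ follows $f_{i-1}$ up to time $g_i$, then uses the increments of $B$ on
$[\ell_{i-1},\ell_i]$, and is constant after time $e_i$. For $i<j$, set
\[
\Psi_{ij}(B,e,g)=f_i(e_i)+f_j(e_j)
-2\min\big\{f_i(r),\,f_j(r)\ :\ r\ge\min(g_{i+1},\dots,g_j)\big\}.
\]
This is a continuous function of $(B,e,g)$.

First take $B=B^n$, $e_i^n=|v_i|/a_n$ and $g_i^n=|v_{i-1}\wedge v_i|/a_n$. By
induction, $f_i$ interpolates the values of $S_{Y_w}/(\sigma\sqrt{a_n})$ as $w$
runs through $\lgeo\varnothing,v_i\rgeo$. Moreover
$\min(g^n_{i+1},\dots,g^n_j)=|v_i\wedge v_j|/a_n$. Thus
$\Psi_{ij}(B^n,e^n,g^n)=\widehat D_n(s_i,s_j)$.

Next take for $B$ a Brownian motion, $e_i=H_{s_i}$ and
$g_i=\min_{[s_{i-1},s_i]}H$. The increments of $B$ on the intervals
$[\ell_{i-1},\ell_i]$ are independent Brownian paths. So the $f_i$ have the
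joint law of $W$ read along the geodesics $\lgeo p_H(0),p_H(s_i)\rgeo$; this is
the usual description of the marginals of the Brownian snake \cite{LG}. Thus
$(\Psi_{ij}(B,e,g))_{i<j}$ has the law of $(D(s_i,s_j))_{i<j}$.

By \eqref{mrca} and \eqref{hyp}, $(e^n,g^n)\to(e,g)$. The continuous mapping
theorem completes the proof.\epf

\subsection{Proof of Proposition \ref{comp}}\label{seccomp}

Let $h(x)\in\mathbb Z$ be the generation of $x\in\bT$, with $h(o)=0$. Write
$u=u(s)$ and $v=u(s')$. The set $\{Y_w:w\in\lgeo u,v\rgeo\}$ is connected in
$\bT$, so its vertex $z$ of least generation is an ancestor of all its elements.
In particular $z$ minimizes $S$ on this set, and
$\Delta:=h(Y_u\wedge Y_v)-h(z)\ge0$. As observed in \cite{DKLT,DK}, $\Delta$ can
only be large if two independent branches climb along the same path. We quantify
this with a supermartingale.

For $y\in\bT$, the function $\varphi_y(x)=m^{h(x\wedge y)}$ satisfies
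$\sum_{x'}\Pi(x,x')\varphi_y(x')\le\varphi_y(x)$. Indeed, if $x$ is not an
ancestor of $y$, then $\varphi_y$ takes the same value at $x$ and at its
neighbors. Otherwise, the step to the parent divides $\varphi_y$ by $m$, the
step to at most one child multiplies it by $m$, and the other steps do not
change it. The mean ratio is then at most
$\frac{1+m+(k_x-1)}{m+k_x}=1$.

Let $w\in\lgeo u\wedge v,u\rgeo$. Given $(Y_w,Y_v)$, the position $Y_u$ is
obtained by running the walk from $Y_w$ for $|u|-|w|$ steps. Hence
\[
\ET\big[m^{h(Y_u\wedge Y_v)}\,\big|\,Y_w,Y_v\big]
\le m^{h(Y_w\wedge Y_v)}\le m^{h(Y_w)},
\]
and so $\ET[m^{h(Y_u\wedge Y_v)-h(Y_w)}]\le1$. By symmetry, this last bound
holds for every $w\in\lgeo u,v\rgeo$. Summing over $w$ gives
$\ET[m^\Delta]\le d(u,v)+1=O(a_n)$, and therefore $\ET[\Delta]=O(\log a_n)$ by
Jensen's inequality.

Now set $\rho=d(Y_u,z)+d(Y_v,z)=d(Y_u,Y_v)+2\Delta$. By \eqref{moment} and the
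bound on $\Delta$, the sequence $\rho/\sqrt{a_n}$ is tight. We have
\[
\sigma\sqrt{a_n}\,\widehat D_n(s,s')=(S_{Y_u}-S_z)+(S_{Y_v}-S_z),\qquad
\sigma\sqrt{a_n}\,D_n(s,s')=\sigma^2(\rho-2\Delta).
\]
Since $z$ is an ancestor of both $Y_u$ and $Y_v$, the definition of $G_\eps$
yields
\[
\sigma\sqrt{a_n}\,\big|\widehat D_n(s,s')-D_n(s,s')\big|
\le2\sigma^2\Delta+\eps\rho+G_\eps(Y_u)+G_\eps(Y_v).
\]
By $(b)$, the last two terms are tight. Divide by $\sqrt{a_n}$, let
$n\to\infty$, and then let $\eps\to0$.\epf

\section{Proof of Theorem \ref{main}}\label{final}

Fix an environment that satisfies \eqref{flow} and $(a)$--$(c)$. By Proposition
\ref{good}, almost every environment does. Let $F:\mathbb M^2\to\mathbb R$ be
bounded and continuous. For a tree $t$ with $n$ vertices, let $F_n(t)$ be the
$\PT$-expectation of $F(\btau_n,\bcR_n)$ when the genealogy is $t$. As $\tau_n$
is independent of the environment, we have to show that the expectation of
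$F_n(\tau_n)$ converges to that of $F(T_H,T_{H,W})$.

By Theorem \ref{genealogy}, any subsequence has a further subsequence along
which the pair $(H^n,\Lambda_n)$ associated with $\tau_n$ converges in law, and
the first coordinate $H$ of the limit is the normalized excursion of the
$\alpha$-stable height process. Since $H^n$ determines $\tau_n$, Skorokhod's
representation theorem allows us to assume that this convergence is almost sure.
Then \eqref{hyp} holds almost surely, and Theorem \ref{fixed} shows that
$F_n(\tau_n)$ converges almost surely, along this subsequence, to the
conditional expectation of $F(T_H,T_{H,W})$ given $H$. We take expectations by
dominated convergence. The limit does not depend on the subsequence, which
proves the theorem.\epf

\appendix
\section{Proof of Lemma \ref{reversible}}\label{app}

For every nonnegative measurable function $F$ of a tree with two marked
vertices, and every $r\ge1$, we have the many-to-one formula (see \cite{LPP})
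\begin{equation}\label{mto}
\bE[F(\bT,o(r),o)]=m^{-r}\,\bE\Big[\sum_{x:\,x(r)=o}F(\bT,o,x)\Big].
\end{equation}
Indeed, on both sides each strict ancestor of the second mark has $k$ children,
the $j$-th of which leads to that mark, with weight $\nu(k)/m$. On both sides,
the other children and the second mark start independent GW($\nu$)-trees.

By \eqref{Pi} and by \eqref{mto} with $r=1$,
\begin{align*}
\bE^*\ET[F(\bT,X_0,X_1)]
&=\frac1{2m}\,\bE\Big[mF(\bT,o,o(1))+\sum_{x:\,x(1)=o}F(\bT,o,x)\Big]\\
&=\tfrac12\,\bE\big[F(\bT,o,o(1))+F(\bT,o(1),o)\big].
\end{align*}
This is symmetric in the two marks, so the chain is reversible and stationary.

For ergodicity, it suffices to show that a $\{0,1\}$-valued measurable function
$f$ with $f(\omega_1)=f(\omega_0)$ almost surely is almost surely constant. The
step to the parent has positive probability, so $f(\bT,o(1))=f(\bT,o)$,
$\bP$-almost surely. By \eqref{mto}, the law of $(\bT,o(r))$ has density
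$m^{-r}Z_r(o)$ with respect to $\bP$, and this density has norm at most $\sigma$
in $L^2(\bP)$. By induction, $f(\bT,o(r))=f(\bT,o)$ almost surely for all $r$.

Given $\eps>0$, choose $\ell$ and a function $g$ of the ball of radius $\ell$
around the marked vertex such that $\bP(f\ne g)\le\eps^2$. By the
Cauchy--Schwarz inequality, for every $r$,
\[
\bP\big(f(\bT,o)\ne g(\bT,o(r))\big)
=\bE\big[m^{-r}Z_r(o)\mathbf 1_{\{f\ne g\}}\big]\le\sigma\eps .
\]
For $r>\ell$, the variable $g(\bT,o(r))$ depends only on the blocks $\zeta_i$
with $i\ge r-\ell$. Thus $f(\bT,o)$ agrees almost surely with a tail variable of
the independent sequence $(\zeta_i)$, and it is constant by Kolmogorov's
zero--one law.\epf

\end{document}
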